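# Olver's freeness conjecture for jets of submanifolds, and moving frames for Lie pseudogroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver conjectured that an effective Lie group action becomes free on an open subset of some bundle of jets of $p$-dimensional submanifolds. We show that the answer is governed by the cohomogeneity $c$ of the action. The conjecture holds for all transitive actions, and for connected groups with compact centre whenever $p>c$. For $p\le c$, every noncompact connected Lie group has real analytic counterexamples. The positive results follow from an existence theorem for moving frames that also covers infinite-dimensional pseudogroups. If a Lie pseudogroup depends on functions of $d$ variables and $p>\max(c,d)$, then generic $p$-dimensional submanifolds carry equivariant frames of every order. No algebraicity, analyticity or transitivity is assumed.

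## 1. Introduction

Manifolds are Hausdorff and second countable. Let $m=\dim M$ and $1\le p<m$. Write $J^k=J^k(M,p)$ for the bundle of $k$-jets of $p$-dimensional submanifolds, and $F^kM$ for the frame bundle of order $k$. If $\Omega\subset J^K$ and $K\le k\le\infty$, then $\Omega^k$ denotes the preimage of $\Omega$ in $J^k$.

An action is *fixpoint rare* if no nontrivial element fixes a nonempty open set pointwise. For analytic actions on connected manifolds this is the same as effective. The *cohomogeneity* is the least $c$ such that the orbits of codimension at most $c$ have dense union.

Cartan's method attaches frames to a generic submanifold, equivariantly and depending on a finite jet. In the formulation of Fels and Olver [FO], a *moving frame* is a smooth equivariant map from an invariant open subset of $J^k$ to the group $G$. It can exist only where the action is free. Olver's conjecture asserts that an effective action is free on some nonempty open subset of some $J^k$.

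### Previous results

- The prolonged action is eventually *locally* free on a dense open set. This is the stabilization theorem of Ovsiannikov [Ov] and Olver [O].
- It is eventually free off a meagre set, which may be dense (Adams–Olver [AO], Adams [A3]).
- The conjecture holds for real algebraic actions (Adams [A4]).
- Every connected group with noncompact centre has analytic counterexamples (Adams [A2]).
- For connected groups with compact centre, the weaker conjecture with $F^kM$ in place of $J^k$ holds (Adams [A1]).

The submanifold case, which is the one needed for moving frames, was left open. Adams [A3] writes: "It remains open whether a Lie group exists for which the submanifold jet bundle freeness conjecture holds."

For infinite-dimensional Lie pseudogroups, eventual freeness or local freeness is a standing hypothesis of the theory [OP1, OV, K]. Olver and Pohjanpelto [OP2] proved that freeness persists once it occurs. Kruglikov and Lychagin [KL] constructed generic quotients for transitive algebraic pseudogroups, whatever the stabilizers. I know of no earlier general theorem guaranteeing that generic stabilizers are trivial.

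### Results for Lie groups

**Theorem A.** *Let a Lie group $G$, not necessarily connected, have a smooth fixpoint rare action on $M$ of cohomogeneity $c<p$. There are an integer $N$, depending only on $\dim G$ and $m$, and a dense open invariant set $\Omega\subset J^N(M,p)$ with the following properties.*

1. *The stabilizer of every point of $\Omega$ is a discrete torsion-free subgroup of $\ker\mathrm{Ad}$.*
2. *If $\ker \mathrm{Ad}$ is compact, or if $c=0$, then $G$ acts freely on $\Omega$.*
3. *If $\mathrm{Ad}:G\to GL(\mathfrak g)$ is proper, then $G$ acts freely and properly on $\Omega$, and a dense open invariant subset of $\Omega$ admits a moving frame.*
4. *If the action is analytic, then $G$ acts freely on $\Omega^\infty$.*

In particular, Olver's conjecture holds for every effective transitive action on a connected manifold. The condition $p>c$ is sharp, even for simple groups.

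**Theorem B.** *Let $G$ be a noncompact connected Lie group and let $c\ge2$. There is an effective, locally free, analytic action of $G$ on a connected manifold $M$ of dimension $\dim G+c$ with the following property. For all $k\ge1$ and all $1\le p\le c$, the jets of analytic submanifold germs with infinite stabilizer are dense in $J^k(M,p)$. For $G=PSL_2(\mathbb R)$ there is also such an action with $c=1$.*

Thus the compact-centre criterion of [A1] does not carry over to submanifolds. The correct criteria are as follows.

**Corollary C.** *Let $G$ be a connected Lie group of dimension at least $2$. Consider all effective analytic actions of $G$ on connected manifolds.*

1. *Olver's conjecture holds for all these actions and all $p$ if and only if $G$ is compact.*
2. *It holds for all these actions and all $p>c$ if and only if the centre of $G$ is compact.*
3. *A moving frame exists for all these actions and all $p>c$ if and only if the centre of $G$ is compact and $\mathrm{Ad}(G)$ is closed.*

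*In each positive case the open set can be taken dense, and the conclusion extends to smooth fixpoint rare actions.*

### Results for pseudogroups

Let $\mathcal L$ be a sheaf of real vector spaces of smooth vector fields on $M$, and let $\mathcal G$ be a pseudogroup of local diffeomorphisms preserving $\mathcal L$. The main example is a Lie pseudogroup with its sheaf of infinitesimal generators. Put
$$R^k_x=\{j^k_xX: X\in\mathcal L_x\}.$$
We make the usual regularity assumption that $r_k=\dim R_x^k$ is independent of $x$. Then $R^k$ is a smooth vector bundle.

Put $c=m-r_0$, and let $d\geq 0$ be the least integer with $r_k=O(k^d)$. In Cartan's language, the general element of $\mathcal L$ depends on functions of $d$ variables. Lie groups have $d=0$.

**Theorem D (existence of frames).** *Suppose $p>\max(c,d)$. There are an integer $K$, a dense open $\mathcal G$-invariant set $\Omega\subset J^K(M,p)$, and smooth $\mathcal G$-equivariant maps*
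$$\rho_k:\Omega^{K+k}\longrightarrow F^kM\qquad(k\ge0)$$
*that cover the identity of $M$ and are compatible with the jet projections. In particular, if $\varphi\in\mathcal G$ fixes a point of $\Omega^{K+k}$ based at $x$, then $j^k_x\varphi=\mathrm{id}$.*

*The integer $K$ depends only on $m$, $p$ and a constant $C_0$ such that $r_k\le C_0(k+1)^{p-1}$ for all $k$.*

For example, the theorem applies to real submanifolds of $\mathbb C^n$ of any dimension $p>n$, under local biholomorphisms.

The infinitesimal statement needs no condition on $c$. It extends the Ovsiannikov–Olver theorem to infinite dimensions. Write $X^\perp$ for the image of $X|_S$ in the normal bundle of a submanifold $S$.

**Theorem E (stabilization).** *Suppose $p>d$. There are an integer $K$ and a dense open invariant set $\Omega\subset J^K(M,p)$ such that, for all $k\geq0$,*
$$j^K_xS\in\Omega,\quad X\in\mathcal L_x,\quad j_x^{K+k}X^\perp=0\quad\Longrightarrow\quad j^k_xX=0 .$$

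The hypotheses are sharp. Theorem D fails for $p\le c$ by Theorem B. Both theorems fail for $p\le d$: under the transitive pseudogroup $(x,u)\mapsto(\phi(x),u+b(x))$ on $\mathbb R^d\times\mathbb R$, a generic submanifold of dimension $p\le d$ is locally equivalent to a linear subspace of $\mathbb R^d\times\{0\}$.

Freeness in the sense of [OP1] allows no shift between the two jet orders. In our generality a shift is unavoidable. Consider $(x,u,v)\mapsto(\phi(x),u+a(x),v+b(x))$ acting on surfaces in $\mathbb R^3$, so that $c=0$, $d=1$ and $p=2$. If $w\neq0$ is a constant vector tangent to $S$ at $0$, then the flow of $x^kw$ fixes $j_0^kS$.

The idea of the proof of Theorem D is to replace $\mathcal G$ by all transformations preserving $\mathcal L$. Their jets fixing a point lie in algebraic groups of dimension $O(K^{\max(c,d)})$. On the other hand, a transformation that is nontrivial at a given order fixes a set of $K$-jets whose codimension grows like $K^p$.

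We use standard facts about semialgebraic sets [BCR, vdD]: the Tarski–Seidenberg theorem, the fibre dimension formula, and the following two statements.

- **(S1)** A semialgebraic equivalence relation has a semialgebraic set of representatives.
- **(S2)** The domain of a semialgebraic map is a finite disjoint union of embedded analytic submanifolds, on each of which the map is analytic.

## 2. A transformation fixes few submanifold jets

Let $D^K$ be the group of $K$-jets of local diffeomorphisms of $(\mathbb R^m,0)$. Let $J_0^K$ be the fibre of $J^K(\mathbb R^m,p)$ at $0$. Let $P_j$ be the space of homogeneous polynomial vector fields of degree $j$ on $\mathbb R^m$, and let $\mathfrak X^k=P_0\oplus\dots\oplus P_k$ be the space of $k$-jets of vector fields at $0$. The group $D^K$ acts algebraically on $J^K_0$ and on $\mathfrak X^{K-1}$.

In this section $\ell,n\ge1$ are integers, and
$$\nu=2pn,\qquad K=(\ell+1)(\nu+1). \tag{1}$$

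**Lemma 1.** *Let $\Lambda=a_0+\sum_{i=1}^pa_i\partial_i$ be an operator on $\mathbb R^p$ with polynomial coefficients, at least one of which has nonzero $e$-jet at $0$. On the polynomials of degree at most $\nu$ vanishing at $0$, the map $v\mapsto j_0^{e+\nu}(\Lambda v)$ has rank at least $n^p$.*

*Proof.* Write $\Lambda x^\alpha=\sum_{\beta\in\mathbb Z^p}\lambda_\beta(\alpha)x^{\alpha+\beta}$, where each $\lambda_\beta$ is an affine function. Order $\mathbb Z^p$ by the sum of the coordinates and then lexicographically. Let $\beta$ be the first index with $\lambda_\beta\not\equiv0$. Its coordinate sum is at most $e$.

The function $\lambda_\beta$ is nonzero at no fewer than half of the points $\alpha\in\{1,\dots,2n\}^p$. For those $\alpha$, the polynomials $\Lambda x^\alpha$ have distinct first monomials $x^{\alpha+\beta}$, all of degree at most $e+\nu$. Finally, $(2n)^p/2\ge n^p$. ∎

**Lemma 2.** *Let $X\in\mathfrak X^{K-1}$ with $j_0^\ell X\ne0$. Then the set $\{j_0^KS: j_0^{K-1}X^\perp=0\}$ has codimension at least $n^p$ in $J^K_0$.*

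*Proof.* The space $J_0^K$ is covered by finitely many charts. Each consists of the graphs $u=f(x)$ for a splitting of the coordinates as $(x,u)\in\mathbb R^p\times\mathbb R^{m-p}$, where $f$ is a polynomial map of degree at most $K$ with $f(0)=0$. We work in one chart.

Write $X=\sum\xi_i\partial_{x_i}+\sum\eta^a\partial_{u^a}$. Introduce variables $u'=(u^a_i)$ and put
$$Q^a(x,u,u')=\eta^a(x,u)-\sum_i\xi_i(x,u)u^a_i .$$
For a polynomial $\Phi(x,u,u')$, let $\Phi[f]=\Phi(x,f,\partial f)$. The components of $X^\perp$ are the $Q^a[f]$.

For $0\le i\le\ell+1$ put $e_i=\ell+(\ell+1-i)\nu$. Let $Z_i$ be the set of $f$ such that $j_0^{e_i}\Phi[f]=0$ for every partial derivative $\Phi$ of order at most $i$ of any $Q^a$ with respect to $(u,u')$. Since $e_0=K-1$, we must estimate the codimension of $Z_0$.

First, $Z_{\ell+1}$ is empty. Suppose $f\in Z_{\ell+1}$ and let $|\sigma|\le\ell$. Then $(\partial_u^\sigma\xi_i)[f]$ has zero $\ell$-jet, because $\xi_i=-\partial Q^1/\partial u^1_i$. By the formula for $Q^a$, so does $(\partial_u^\sigma\eta^a)[f]$. Expanding $\xi$ and $\eta$ in powers of $u-f(x)$ gives $j_0^\ell X=0$, a contradiction.

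Hence $Z_0\subset\bigcup_{i\le\ell}(Z_i\setminus Z_{i+1})$. Let $f\in Z_i\setminus Z_{i+1}$. Since $e_{i+1}<e_i$, the condition that fails at $f$ concerns a derivative of order exactly $i+1$. So there are a derivative $\Phi$ of order $i$ and an index $b$ such that the operator
$$\Lambda=\frac{\partial\Phi}{\partial u^b}[f]+\sum_j\frac{\partial\Phi}{\partial u_j^b}[f]\,\partial_j$$
has a coefficient with nonzero $e_{i+1}$-jet.

The derivative of the map $f\mapsto j_0^{e_i}\Phi[f]$, when $f^b$ is varied by $v$, is $j_0^{e_i}(\Lambda v)$. Since $e_i=e_{i+1}+\nu$, Lemma 1 shows that this map has rank at least $n^p$ at $f$. The map vanishes on $Z_i$. So near $f$ the set $Z_i$ lies in a submanifold of codimension $n^p$. ∎

**Lemma 3.** *If $h\in D^K$ and $j^\ell h\ne\mathrm{id}$, then the fixed set of $h$ in $J_0^K$ has codimension at least $n^p$.*

*Proof.* Regard $h$ as an automorphism of $\mathcal A=\mathbb R[y_1,\dots,y_m]/\mathfrak m^{K+1}$, where $\mathfrak m$ is the ideal of the origin. A jet $j^K_0S$ is determined by the ideal of $S$ in $\mathcal A$, and it is fixed exactly when that ideal is invariant.

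Suppose $h$ is unipotent. Then $X=\log h$ is a derivation of $\mathcal A$, that is, the $K$-jet of a vector field vanishing at $0$, and $j^\ell_0X\ne0$. It preserves every $h$-invariant ideal. So $j_0^KX^\perp=0$ for each fixed jet, and Lemma 2 applies.

Otherwise, the semisimple part of $h$ is a nontrivial automorphism of $\mathcal A$. It is a polynomial in $h$, so it fixes every jet that $h$ fixes. We may therefore assume that $h\ne\mathrm{id}$ is semisimple. An invariant complement to $\mathfrak m^2$ in $\mathfrak m$ gives coordinates in which $h$ is linear.

The tangent plane $L$ of a fixed jet is invariant. Choose an invariant complement $L'$. The jets with tangent plane $L$ form the vector space of polynomial maps $L\to L'$ with terms of degrees $2,\dots,K$, and $h$ acts linearly on this space. It suffices to show that its fixed subspace has codimension at least $n^p$.

Complexify and diagonalize, with eigenvalues $\lambda_i$ on $L$ and $\mu_b$ on $L'$. The monomial map $x^\alpha e_b$ has eigenvalue $\mu_b\lambda^{-\alpha}$. Consider $\alpha\in\{2,\dots,2n+1\}^p$, so that $2\le|\alpha|\le K$. If some $\lambda_i\ne1$, then $x^\alpha e_1$ and $x_ix^\alpha e_1$ are not both fixed, so at least half of these $x^\alpha e_1$ are not fixed. If every $\lambda_i=1$, then some $\mu_b\ne1$, and no $x^\alpha e_b$ is fixed. ∎

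**Proposition 4.**

(a) *Let $H\subset D^K$ be semialgebraic with $\dim H<n^p$. The jets fixed by some $h\in H$ with $j^\ell h\ne\mathrm{id}$ form a nowhere dense subset of $J_0^K$.*

(b) *Let $R\subset\mathfrak X^{K-1}$ be a subspace with $\dim R<n^p$. The jets for which some $X\in R$ has $j_0^{K-1}X^\perp=0$ and $j_0^\ell X\ne0$ form a nowhere dense subset of $J_0^K$.*

*Proof.* By Lemmas 3 and 2, the semialgebraic set of such pairs $(h,z)$, respectively $(X,z)$, has dimension less than $\dim J_0^K$. So does its projection to $J_0^K$. ∎

## 3. Symbols and noncharacteristic planes

We write $\partial_LY=0$ to mean that $\partial_vY=0$ for all $v\in L$. The next lemma is a dual form of the Eakin–Sathaye theorem [ES]. The use of Borel-fixed subspaces follows Hoa and Trung [HT].

**Lemma 5.** *Let $W$ be a space of homogeneous polynomials of degree $j$ on $\mathbb R^m$ with $\dim W<\binom{j+p}{p}$. For a dense set of $p$-planes $L$, no nonzero $w\in W$ satisfies $\partial_Lw=0$.*

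*Proof.* The existence of such a $w$ is a Zariski closed condition on $L$. So if the lemma fails, every complex $p$-plane annihilates a nonzero element of $W\otimes\mathbb C$.

The subspaces of dimension $\dim W$ with this property form a closed $GL_m(\mathbb C)$-invariant subvariety of a Grassmannian. By Borel's fixed point theorem, one of them is spanned by monomials and is stable under $y_{i'}\partial_i$ for all $i'<i$. It contains a monomial in $y_{p+1},\dots,y_m$. Hence it contains $y_{p+1}^j$, and then all $\binom{j+p}{p}$ monomials of degree $j$ in $y_1,\dots,y_{p+1}$. This is a contradiction. ∎

Now let $\mathcal L$ satisfy $r_k\le C_0(k+1)^{p-1}$, and put $b(k)=m(C_0+1)(k+1)^{p-1}$. Choose $\ell$, and then $n$, so large that
$$m\,b(\ell+1)<\binom{\ell+1+p}{p},\qquad b(K)<n^p, \tag{2}$$
where $K$ is given by (1). This is possible because $b$ has degree $p-1$ and $K$ is linear in $n$. This $K$ is the integer in Theorems D and E.

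Fix $x\in M$ and a chart centred at $x$. Let $\mathfrak s_j=R_x^j\cap P_j$ be the symbol of order $j$, and put $V=\mathfrak s_0$. Then $V$ has codimension $c$ in $\mathbb R^m$, and $\sum_{j\le k}\dim\mathfrak s_j=r_k$.

We have $\partial_v\mathfrak s_j\subset\mathfrak s_{j-1}$ for every $v\in\mathbb R^m$. Indeed, suppose $X\in\mathcal L_x$ has leading term $Y\in\mathfrak s_j$. Then $j^{j-1}X$ is a section of the bundle $R^{j-1}$ that vanishes at $x$. Its derivative at $x$ in the direction $v$ therefore lies in $R_x^{j-1}$, and this derivative is $\partial_vY$.

For $j\ge1$ define
$$\mathfrak n_j=\{Y\in P_j:\ \partial_vY\in\mathfrak s_{j-1}\text{ for all }v\in V\}.$$
Then $\partial_v\mathfrak n_{j+1}\subset\mathfrak n_j$ for every $v\in\mathbb R^m$. As subspaces of $S^jT_x^*M\otimes T_xM$, the spaces $\mathfrak s_j$ and $\mathfrak n_j$ do not depend on the chart.

The kernel of the natural map $\mathfrak n_j\to\mathrm{Hom}(V,\mathfrak s_{j-1})$ consists of fields whose coefficients are polynomials in $c$ variables. So if $c<p$,
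$$\sum_{j=1}^k\dim\mathfrak n_j\le m\,r_{k-1}+m\binom{k+c}{c}\le b(k). \tag{3}$$

Call a $p$-plane $L\subset T_xM$ *noncharacteristic for $\mathfrak n$* if no nonzero $Y\in\mathfrak n_{\ell+1}$ satisfies $\partial_LY=0$. By differentiation, the same then holds for $\mathfrak n_j$ for every $j>\ell$. Define *noncharacteristic for $\mathfrak s$* in the same way.

Both conditions are $\mathcal G$-invariant. They are open in $J^1$, because each says that a smooth vector bundle map is injective. For $\mathfrak n$, the map is
$$Y\mapsto\big((\partial_vY)_{v\in L},\ (\partial_vY \bmod\mathfrak s_\ell)_{v\in V}\big),\qquad Y\in P_{\ell+1}.$$
Apply Lemma 5 to the span of the components of the fields in $\mathfrak s_{\ell+1}$ or $\mathfrak n_{\ell+1}$. By (2) and (3), the noncharacteristic planes for $\mathfrak s$ are dense, and if $c<p$ so are those for $\mathfrak n$.

## 4. Proof of Theorem D

### Step 1. The isotropy of $R^{K-1}$ is small

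In a chart centred at $x$, let $H_x\subset D^K$ be the stabilizer of the subspace $R_x^{K-1}\subset\mathfrak X^{K-1}$. It is a real algebraic group.

Suppose an element $\tilde Y$ of its Lie algebra has leading term $Y\in P_j$, where $1\le j\le K$. Given $v\in V$, choose $X\in R_x^{K-1}$ with $X(0)=v$. Then $[X,\tilde Y]$ lies in $R_x^{K-1}$, and it equals $\partial_vY$ plus terms of degree at least $j$. Hence $\partial_vY\in\mathfrak s_{j-1}$, so $Y\in\mathfrak n_j$. By (2) and (3),
$$\dim H_x\le b(K)<n^p. \tag{4}$$

### Step 2. A frame of order $\ell$

As in Gromov's theory of geometric structures [Gr], we map our data equivariantly to an algebraic $D^K$-space. Let
$$Z=\mathrm{Gr}(r_{K-1},\mathfrak X^{K-1})\times J_0^K .$$
Let $Z^\circ\subset Z$ be the set of points whose stabilizer lies in the kernel of $D^K\to D^\ell$. It is invariant and semialgebraic.

By (S1), choose a semialgebraic set $\Sigma$ meeting each orbit in $Z^\circ$ exactly once. Define $\kappa:Z^\circ\to D^\ell$ by $\kappa(h\sigma)=j^\ell h$, for $h\in D^K$ and $\sigma\in\Sigma$. This map is well defined and semialgebraic, and $\kappa(h\zeta)=j^\ell h\cdot\kappa(\zeta)$.

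Let $z\in J^K$ be based at $x$. Choose a frame $\xi\in F_x^KM$ and put
$$\zeta=(\xi^{-1}R_x^{K-1},\ \xi^{-1}z)\in Z .$$
If $\zeta\in Z^\circ$, define
$$\rho(z)=j^\ell\xi\cdot\kappa(\zeta)\in F^\ell_xM .$$
Replacing $\xi$ by $\xi h$ replaces $\zeta$ by $h^{-1}\zeta$. So neither the domain of $\rho$ nor its value depends on $\xi$. Since $\mathcal G$ preserves $R^{K-1}$, the map $\rho$ is $\mathcal G$-equivariant. By (4) and Proposition 4(a), its domain is dense in every fibre of $J^K\to M$.

We claim that $\rho$ is defined and smooth on a dense open set. Over a chart of $M$, use the coordinate frames, so that $z\mapsto\zeta$ is a smooth map. By (S2), partition $Z^\circ$ and $Z\setminus Z^\circ$ into finitely many embedded submanifolds, with $\kappa$ smooth on each piece of $Z^\circ$.

The preimages of the pieces are locally closed. A locally closed set with empty interior is nowhere dense, so the interiors of these preimages have dense union. The preimage of $Z\setminus Z^\circ$ has empty interior, because the domain of $\rho$ is dense. On each remaining interior, $\rho$ is smooth. This proves the claim.

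Let $\Omega\subset J^K$ be the set of jets near which $\rho$ is defined and smooth, and whose tangent plane is noncharacteristic for $\mathfrak n$. It is dense, open and invariant. For $k\le\ell$, define $\rho_k$ by composing $\rho$ with the jet projections.

### Step 3. Frames of all orders over the same set $\Omega$

Suppose $\rho_k$ has been constructed, where $k\ge\ell$. Let $z=j_x^{K+k+1}S\in\Omega^{K+k+1}$, and let $\mathcal F_z$ be the set of frames of order $k+1$ lying over $\rho_k(j_x^{K+k}S)$. It is an affine space over $P_{k+1}$, on which $Y\in P_{k+1}$ acts by precomposition with $\mathrm{id}+Y$. We shall single out one point of $\mathcal F_z$.

Let $\xi=j_0^{k+1}\phi\in\mathcal F_z$, and use $\phi$ as a chart. In this chart, the spaces $L=T_xS$, $V$, $\mathfrak s_k$ and $R_x^{k-1}$ do not depend on the choice of $\xi\in\mathcal F_z$. We attach two linear maps to $\xi$.

- For $y\in S$ near $0$, the frame $\rho_k(j_y^{K+k}S)$ is the jet of a map $w\mapsto y+f_y(w)$, where $f_y\in P_1\oplus\dots\oplus P_k$ and $f_0(w)=w$. Let $A(\xi)\in\mathrm{Hom}(L,P_k)$ be the derivative at $y=0$ of the degree $k$ part of $f_y$.
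- Let $B(\xi)\in\mathrm{Hom}(R_x^{k-1},P_k/\mathfrak s_k)$ send the $(k-1)$-jet of $X\in R_x^k$ to the degree $k$ part of $X$ modulo $\mathfrak s_k$.

Now replace $\phi$ by $\phi\circ\chi$, where $\chi(w)=w+Y(w)+O(|w|^{k+2})$ and $Y\in P_{k+1}$.

The frames along $S$ become $w\mapsto\chi^{-1}(y+f_y(w))$. Let $\dot f$ be the derivative of $f_y$ at $y=0$ in the direction $v\in L$. The corresponding derivative of the new frames is
$$D(\chi^{-1})(w)\big(v+\dot f(w)\big)=v+\dot f(w)-\partial_vY(w)+O(|w|^{k+1}).$$
A vector field $X$ becomes
$$(D\chi)^{-1}\,X\circ\chi=X-\partial_{X(0)}Y+O(|w|^{k+1}).$$
So $A$ and $B$ depend only on $z$ and $\xi$, and
$$A(\xi+Y)v=A(\xi)v-\partial_vY,\qquad B(\xi+Y)X=B(\xi)X-\partial_{X(0)}Y \bmod \mathfrak s_k .$$

Thus $(A,B)$ is an affine map on $\mathcal F_z$. The kernel of its linear part is $\{Y\in\mathfrak n_{k+1}:\partial_LY=0\}$, which is zero because $L$ is noncharacteristic.

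Fix inner products on the spaces $P_j$ once and for all. They induce Euclidean norms on the two spaces of linear maps. Then $\|A\|^2+\|B\|^2$ is a quadratic function on $\mathcal F_z$ with positive definite Hessian, and it depends smoothly on $z$. Define $\rho_{k+1}(z)$ to be its unique minimum point. This is a smooth lift of $\rho_k$.

Each $\varphi\in\mathcal G$ defined near $x$ maps $\mathcal F_z$ to $\mathcal F_{\varphi z}$. It preserves $A$ because $\rho_k$ is equivariant, and it preserves $B$ because it preserves $R^k$. So $\rho_{k+1}$ is equivariant, which completes the induction.

Finally, a diffeomorphism that fixes a frame of order $k$ at $x$ has the same $k$-jet at $x$ as the identity. ∎

## 5. Proof of Theorem E

For $z=j_x^KS$, consider the two linear maps on $R_x^{K-1}$ given by
$$q_z(X)=j_x^{K-1}X^\perp,\qquad t_z(X)=j_x^\ell X .$$
In local coordinates they are smooth vector bundle maps over $J^K$. Let $\Omega$ be the set where the ranks of $q_z$ and of $(q_z,t_z)$ are locally constant and the tangent plane is noncharacteristic for $\mathfrak s$. It is dense, open and invariant.

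Since $r_{K-1}<n^p$, Proposition 4(b) shows that the two ranks agree on a dense set, and hence on all of $\Omega$. So, locally on $\Omega$, we can write $t_z=E_z\circ q_z$ with linear maps $E_z$ depending smoothly on $z$.

Suppose $j_x^KS\in\Omega$ and $j_x^{K+k}X^\perp=0$. Take a chart centred at $x$. Applying the factorization at the points $y\in S$ near $x$ gives
$$\partial^\alpha X(y)=O(|y|^{k+1})\qquad(y\in S,\ |\alpha|\le\ell).$$

Suppose $j^k_xX\ne0$, and let $Y\in\mathfrak s_j$, with $j\le k$, be the leading term of $X$. Then $\partial^\alpha Y$ vanishes on $L=T_xS$ for all $|\alpha|\le\ell$. In linear coordinates with $L=\{u=0\}$, every monomial of $Y$ therefore has degree greater than $\ell$ in $u$.

Differentiate $Y$ along $L$ as many times as possible without reaching zero. The result is a nonzero $Y'\in\mathfrak s_i$ with $i>\ell$ and $\partial_LY'=0$. This contradicts the fact that $L$ is noncharacteristic. ∎

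## 6. Proof of Theorem A

Let $r=\dim G$, and let $\mathcal L$ be the sheaf of vector fields that are locally induced by elements of $\mathfrak g$. We first recall the classical reduction to the regular case.

Let $\mathfrak k_j(x)=\{X\in\mathfrak g:j^j_xX=0\}$, and let $\mathfrak k_{-1}=\mathfrak g$. Let $M'$ be the dense open invariant set on which $\dim\mathfrak k_j$ is locally constant for all $j\le r$. Near any point of $M'$ we have $\mathfrak k_j=\mathfrak k_{j+1}$ for some $j\le r-1$.

If $y\mapsto X_y\in\mathfrak g$ is a section of $\mathfrak k_{j+1}$, then differentiating the identity $j_y^jX_y=0$ shows that the derivatives of $y\mapsto X_y$ lie in $\mathfrak k_j$. So $\mathfrak k_j=\mathfrak k_{j+1}$ is locally a constant subspace of $\mathfrak g$. Its elements vanish on an open set, and therefore are zero because the action is fixpoint rare. Hence $\mathfrak k_{r-1}=0$ on $M'$.

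It follows that $M'$ is a finite disjoint union of invariant open sets on each of which $\mathcal L$ is regular, with $r_k\le r$ and $m-r_0\le c$. Apply Theorem D to each of them, with $C_0=r$. We obtain $N=K+r$, a dense open invariant set $\Omega\subset J^N$, and an equivariant map $\rho_r:\Omega\to F^rM$. Since $p<m$, we can enlarge $N$ so that it depends only on $r$ and $m$.

We now use the adjoint representation, as in [A1]. For $z\in\Omega$ based at $x$, define an injective linear map
$$\theta(z):\mathfrak g\to\mathfrak X^{r-1},\qquad X\mapsto\rho_r(z)^{-1}j_x^{r-1}X .$$
Then $\theta(gz)=\theta(z)\circ\mathrm{Ad}(g)^{-1}$.

(1) By this identity, the stabilizer $G_z$ lies in $\ker\mathrm{Ad}$. Its elements have trivial $r$-jet at $x$, so its Lie algebra lies in $\mathfrak k_r(x)=0$. A compact subgroup of $G_z$ acts trivially on $T_xM$. By Bochner's linearization theorem it acts trivially near $x$, so it is trivial. In particular $G_z$ is torsion-free.

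(2) If $\ker\mathrm{Ad}$ is compact, then $G_z$ is compact and hence trivial. If $c=0$, the orbit of $x$ under the identity component $G^\circ$ is open. The group $G_z\subset\ker\mathrm{Ad}$ commutes with $G^\circ$, so it fixes this orbit pointwise and is trivial.

(3) The group $GL(\mathfrak g)$ acts properly on the space of injective linear maps $\mathfrak g\to\mathfrak X^{r-1}$. If $\mathrm{Ad}$ is proper, the equivariance of $\theta$ shows that $G$ acts properly on $\Omega$. It acts freely by (2). The principal bundle $\Omega\to\Omega/G$ is trivial over the union of a maximal disjoint family of trivializing open sets, and this union is dense. A trivialization gives a moving frame.

(4) By Theorem D, an element fixing a point of $\Omega^\infty$ has the Taylor series of the identity at the base point. If the action is analytic, this element fixes an open set pointwise and is trivial. ∎

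## 7. Proof of Theorem B

The idea of repeatedly closing up orbits by a saddle, so that most other orbits still escape, comes from Adams's construction of flows [A2]. Here we perform the surgery directly on $G$-manifolds, along a transversal adapted to a given submanifold. This removes the need for central elements.

We use the following standard fact about quotients. Suppose a $G$-invariant equivalence relation on an analytic $G$-manifold is closed, is a union of graphs of analytic local diffeomorphisms, and contains the diagonal as a relatively open subset. Then the quotient is a Hausdorff analytic $G$-manifold, and the projection is a local diffeomorphism.

Let $G$ be noncompact and connected, and let $c\ge2$. By the Cartan–Malcev–Iwasawa theorem, there is a proper homomorphism $a:\mathbb R\to G$.

A *tube* in an analytic $G$-manifold $M$ is an equivariant analytic open embedding $G\times B\to M$, with $B\subset\mathbb R^c$ open, such that the image of $G\times C$ is closed in $M$ for every compact $C\subset B$. Call $M$ *tame* if its tubes have dense union. Call a jet *admissible* if it is based in a tube and its tangent plane meets the tangent space of the orbit only in $0$. If $M$ is tame and $p\le c$, then the admissible jets are dense in $J^k(M,p)$.

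**Lemma 6.** *Let $M$ be tame, let $z\in J^k(M,p)$ be admissible, with $k\geq 1$, and let $C\subset M$ be compact. There are a tame $G$-manifold $M'$ and a surjective equivariant analytic local diffeomorphism $\pi:M\to M'$, injective on $C$, such that $\pi(z)$ is the jet of an analytic germ with infinite stabilizer.*

*Proof.* Represent $z$ by an analytic germ in a tube. The germ projects diffeomorphically onto a submanifold germ in $B$, so it lies in the graph of a local analytic map $\sigma$ from $B$ to $G$. Shrink the tube, reparametrize it by $(g,y)\mapsto(g\sigma(y),y)$, and change coordinates in $B$. We may then assume that $B=(-3,3)^c$ and that $z$ is the jet at $(e,0)$ of $\{e\}\times(\mathbb R^p\times\{0\})$.

*The gluing.* Put $U=(-1,1)^c$, $\chi(s)=2s$ and $\tau(s)=s^{2k}/(1-s^2)$. For a constant $t_0>0$, define
$$\psi(y)=\big(\chi(y_1),\chi^{-1}(y_2),\dots,\chi^{-1}(y_c)\big),\qquad t(y)=t_0+\sum_i\tau(y_i).$$
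The function $t$ is proper on $U$. Define an equivariant analytic diffeomorphism
$$\Psi:G\times U\to G\times\psi(U),\qquad \Psi(g,y)=\big(g\,a(t(y)),\psi(y)\big).$$
Let $\pi:M\to M'$ be the quotient by the equivalence relation that $\Psi$ generates. This relation is the union of the diagonal, the set $E=\bigcup_{j\ge1}\mathrm{graph}(\Psi^j)$, and the transpose of $E$. Where it is defined,
$$\Psi^j(g,y)=\big(g\,a(t_j(y)),\psi^jy\big),\qquad t_j(y)=\sum_{i=0}^{j-1}t(\psi^iy)\ge jt_0 .$$
In particular $E$ misses the diagonal.

Let $C'\subset M$ be compact. By the definition of a tube, $C'\cap(G\times[-2,2]^c)$ is compact. Since $a$ is proper, there is a constant $\mu(C')$, independent of $t_0$, such that $t_j(y)\le\mu(C')$ whenever $(g,y)$ and $\Psi^j(g,y)$ both lie in $C'$. This inequality bounds $j$, and it confines $y,\dots,\psi^{j-1}y$ to a compact subset of $U$. Hence $E\cap(C'\times C')$ is compact.

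So $E$ is closed, and the fact about quotients applies. Choose $t_0>\mu(C)$. Then $\pi$ is injective on $C$.

*Tameness.* A tube of $M$ disjoint from the closed invariant set $G\times[-2,2]^c$ remains a tube in $M'$.

Next, let $y\in B$ have no coordinate equal to $0$ or to $\pm\chi^j(1)$ for any $j\in\mathbb Z$. Such points are dense in $B$. The points $\psi^jy$ are distinct and avoid $\partial U$. Only finitely many lie in $U$, because the first coordinate is unbounded as $j\to+\infty$ and the second is unbounded as $j\to-\infty$, in both cases monotonically.

So the equivalence class of $(g,y)$ is a finite string $\Psi^j(g,y)$, $j_0\le j\le j_1$. On a small ball $B'$ about $y$, the integers $j_0$ and $j_1$ are constant and the corresponding sets $\psi^jB'$ are disjoint. Thus $\pi$ is injective on $G\times B'$. For compact $C''\subset B'$, the saturation of $G\times C''$ is the closed set $\bigcup_{j=j_0}^{j_1}G\times\psi^jC''$. So $G\times B'$ gives a tube of $M'$. The tubes of these two kinds have dense union, so $M'$ is tame.

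*The invariant germ.* The series
$$h(y)=\sum_{j\ge1}\tau(2^{-j}y_1)-\sum_{i=2}^c\sum_{j\ge0}\tau(2^{-j}y_i)$$
defines an analytic function near $0$. It satisfies $h=O(|y|^{2k})$ and $h(\psi y)-h(y)=t(y)-t_0$. Put $s(y)=(a(h(y)),y)$. Then $\Psi(s(y))=a(t_0)\cdot s(\psi y)$, and therefore
$$\pi(s(y))=a(t_0)\cdot\pi(s(\psi y)).$$
The germ $S=s(\mathbb R^p\times\{0\})$ has $k$-jet $z$. Since $\psi$ preserves $\mathbb R^p\times\{0\}$, the germ $\pi(S)$ is invariant under $a(t_0)$, which has infinite order. ∎

### Passing to the limit

Start with the tame manifold $M_0=G\times\mathbb R^c$. Exhaust it by compact sets $C_i\subset\operatorname{int}C_{i+1}$. List as $O_0,O_1,\dots$ the nonempty members of countable bases of all the spaces $J^k(M_0,p)$, for $k\ge1$ and $1\le p\le c$.

Suppose a tame $M_i$ and a map $\pi_i:M_0\to M_i$ have been constructed, with $\pi_0=\mathrm{id}$. Apply Lemma 6 to an admissible jet in the open set $\pi_i(O_i)$ and to the compact set $\pi_i(C_i)$. This gives $M_{i+1}$ and, by composition, $\pi_{i+1}$.

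Identify two points of $M_0$ if some $\pi_i$ identifies them. On $C_i\times C_i$ this relation coincides with the one defined by $\pi_i$. So the fact about quotients applies. The quotient $M$ is a connected, locally free, analytic $G$-manifold, and each map $M_i\to M$ is a surjective equivariant local diffeomorphism.

Every nonempty open subset of $J^k(M,p)$ contains the image of some $O_i$. It therefore contains the jet of an analytic germ with infinite stabilizer.

It remains to check effectiveness. Suppose $g$ acts trivially on $M$. Choose $w\in M_0$ and $i$ with $w,gw\in\operatorname{int}C_i$. Then $g$ fixes a neighbourhood of $\pi_i(w)$ in $M_i$ pointwise. This neighbourhood meets a tube, on which the action is free. So $g=e$.

### The case $c=1$

Let $G=PSL_2(\mathbb R)$ act on the hyperbolic plane, with base point $o$. Let $\Gamma$ be the free group on $b_1,b_2,\dots$, and give the letter $b=b_i^{\pm1}$ the weight $|b|=i$.

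Choose pairwise disjoint half-planes not containing $o$, one for each letter $b$. Inside each, choose a half-plane $\Pi_b$ at distance at least $|b|$ from its boundary. Choose $\gamma_i\in G$ with a neighbourhood $N_i$ all of whose elements map the complement of $\Pi_{b_i^{-1}}$ into $\Pi_{b_i}$.

Let $\varrho:\Gamma\to G$ be any homomorphism with $\varrho(b_i)\in N_i$ for all $i$. For a reduced word $w=w_1\cdots w_l$, the half-planes $H_j=\varrho(w_1\cdots w_{j-1})\Pi_{w_j}$ are nested, and $\varrho(w)o\in H_l$. The distance from $o$ to $H_1$ is at least $|w_1|$, and the distance from the complement of $H_{j-1}$ to $H_j$ is at least $|w_j|$. Hence
$$\operatorname{dist}(o,\varrho(w)o)\ge|w_1|+\dots+|w_l|. \tag{5}$$

Fix a basis of $\mathfrak g$. List all triples $(y_i,k_i,\omega_i)$, where $y_i\in\mathbb Q$, $k_i\ge1$, and $\omega_i:\mathbb R\to\mathfrak g$ is a polynomial with rational coefficients and $\omega_i(0)=0$. Put
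$$f_i(y)=\exp\!\big(e^{-\lambda_i(y-y_i)^{2k_i}}\omega_i(y-y_i)\big).$$
As $\lambda_i\to\infty$, the map $f_i$ tends uniformly to the identity element, while its $k_i$-jet at $y_i$ is unchanged. Choose $\lambda_i$ so large that
$$\varrho_y(b_i):=f_i(y)^{-1}\gamma_if_i(y)\in N_i\qquad\text{for all }y\in\mathbb R .$$

By (5), the right action $(g,y)w=(g\varrho_y(w),y)$ of $\Gamma$ on $G\times\mathbb R$ is free and properly discontinuous. The quotient $M$ is a connected, locally free, analytic $G$-manifold. The action is effective because $G$ is simple.

Since $(f_i(y),y)b_i=(\gamma_if_i(y),y)$, the element $\gamma_i$ fixes the image of the graph of $f_i$ pointwise. It has infinite order by (5). The $G$-translates of the jets of these curves are dense in every $J^k(M,1)$. ∎

## 8. Proof of Corollary C

(1) Theorem B gives the counterexamples for noncompact $G$.

Let $G$ be compact. By Bochner's theorem, each stabilizer $G_x$ acts faithfully on $T_xM$. Its image in $D^K$ is a compact linear group, hence real algebraic. Proposition 4(a), with $\ell=1$ and $n=\dim G+1$, shows that the jets with trivial stabilizer are dense in $J^K$. They form an open set by the slice theorem.

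(2) For connected $G$, the kernel of $\mathrm{Ad}$ is the centre. So sufficiency is Theorem A(2).

Necessity is due to Adams [A2], and it also follows from Section 7. The centre of $G$ lies in a closed connected abelian subgroup [Ho, Ch. XVI]. So if the centre is noncompact, we can choose the proper homomorphism $a$ with $a(1)$ central.

In Lemma 6, take $t_0$ to be an integer and take $\chi(s)=s+s^{2k+1}$. The gluing and tameness arguments are unchanged. Now $a(t_0)^{-1}\Psi$ has the $k$-jet of the identity at $(e,0)$. Since $\pi\Psi=\pi$, the element $a(t_0)$ has the $k$-jet of the identity at $\pi(e,0)$.

In the limit manifold, for every $k$, there is thus a dense set of points at which some nontrivial element has the $k$-jet of the identity. So the conjecture fails for every $p$. Taking $c=2$, this includes $p=3$, since $m=\dim G+2\ge4$.

(3) If the centre is compact and $\mathrm{Ad}(G)$ is closed, then $\mathrm{Ad}$ is proper and Theorem A(3) applies. A noncompact centre is excluded by (2).

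Suppose $\mathrm{Ad}(G)$ is not closed. Malcev's theorem [Go, Theorem A] implies that a nonclosed connected Lie subgroup has a one-parameter subgroup whose closure it does not contain. So there is a homomorphism $a:\mathbb R\to G$ such that the closure $T$ of $\mathrm{Ad}(a(\mathbb R))$ is not contained in $\mathrm{Ad}(G)$. A one-parameter subgroup is either proper or relatively compact. Hence $T$ is a torus, $\mathrm{Ad}\circ a$ is injective, and $a$ is proper.

Put $\gamma=a(1)$, and let $M$ be the quotient of $G\times T$ by $(g\gamma,t)\sim(g,\mathrm{Ad}(\gamma)t)$. The action of $G$ on $M$ is free and analytic, and its cohomogeneity is less than $p=m-1$. Choose $n_j\to\infty$ with $\mathrm{Ad}(\gamma^{n_j})\to\mathrm{id}$. The maps
$$\gamma^{n_j}[g,t]=[\gamma^{n_j}g\gamma^{-n_j},\ \mathrm{Ad}(\gamma^{n_j})t]$$
converge to the identity, with all derivatives, on compact sets. So $\gamma^{n_j}z\to z$ for every jet $z$, while $\gamma^{n_j}\to\infty$ in $G$. Therefore no nonempty invariant set of jets admits a continuous equivariant map to $G$. ∎

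## References

[A1] S. Adams, *Discrete free-Abelian central stabilizers in a higher order frame bundle*, arXiv:1602.08460.

[A2] S. Adams, *Real analytic counterexample to the freeness conjecture*, arXiv:1509.01607.

[A3] S. Adams, *Generic freeness in frame bundle prolongations of $C^\infty$ actions*, arXiv:1605.06527.

[A4] S. Adams, *Moving frames and prolongations of real algebraic actions*, arXiv:1305.5742.

[AO] S. Adams and P. J. Olver, *Prolonged analytic connected group actions are generically free*, Transform. Groups 23 (2018).

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge Univ. Press, 1998.

[ES] P. Eakin and A. Sathaye, *Prestable ideals*, J. Algebra 41 (1976).

[FO] M. Fels and P. J. Olver, *Moving coframes II. Regularization and theoretical foundations*, Acta Appl. Math. 55 (1999).

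[Go] M. Goto, *Immersions of Lie groups*, J. Math. Soc. Japan 32 (1980).

[Gr] M. Gromov, *Rigid transformations groups*, in *Géométrie différentielle (Paris, 1986)*, Hermann, 1988.

[HT] L. T. Hoa and N. V. Trung, *Borel-fixed ideals and reduction number*, arXiv:math/0311300.

[Ho] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[K] B. Kruglikov, *On radicals in differential invariants: global theory vs moving frames*, arXiv:2609.04080.

[KL] B. Kruglikov and V. Lychagin, *Global Lie–Tresse theorem*, Selecta Math. 22 (2016).

[O] P. J. Olver, *Moving frames and singularities of prolonged group actions*, Selecta Math. 6 (2000), 41–77.

[OP1] P. J. Olver and J. Pohjanpelto, *Moving frames for Lie pseudo-groups*, Canad. J. Math. 60 (2008).

[OP2] P. J. Olver and J. Pohjanpelto, *Persistence of freeness for Lie pseudogroup actions*, arXiv:0912.4501.

[OV] P. J. Olver and F. Valiquette, *Moving frames for Lie pseudo-groups: a recursive implementation*, arXiv:2608.08249.

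[Ov] L. V. Ovsiannikov, *Group Analysis of Differential Equations*, Academic Press, 1982.
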